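\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\db}{\bar\partial}
\newcommand{\fk}{\mathfrak k}

\begin{document}

\title{\bf Bergman representative coordinate and a one-point version of Lu's uniformization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that, at a single point of a bounded domain $\Omega\subset\mathbb C^n$, the Bergman representative coordinate takes its values in the ball of radius $\sqrt{n+1}$. We show that Bergman completeness, exhaustiveness of the Bergman-Calabi diastasis and hyperconvexity are then each equivalent to $\Omega$ being a ball. If $\Omega$ is only pseudoconvex, it is a ball less a closed pluripolar set. Nothing is assumed about the curvature or the boundary, and the radius is optimal. The same holds with any bounded symmetric domain in place of the ball. We also prove a sharp Schwarz lemma for the Bergman metric, for maps from pseudoconvex domains to bounded symmetric domains.
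\end{abstract}

\section{Introduction}

By a theorem of Lu \cite{Lu}, the ball is the only bounded domain whose Bergman metric is complete and has constant holomorphic sectional curvature. Let $\Omega\subset\mathbb C^n$ be a bounded domain with Bergman kernel $K$ and Bergman metric $g=\partial\db\log K(z,z)$, and let $A_{z_0}$ be the zero set of $K(\cdot,z_0)$. The Bergman-Calabi diastasis relative to $z_0$ is
$$
\Phi_{z_0}(z)=\log\frac{K(z,z)K(z_0,z_0)}{|K(z,z_0)|^2}.
$$
For constant negative curvature, Dong and Wong \cite[Theorem 1.1]{DW} showed that completeness in Lu's theorem may be exchanged for hyperconvexity, or for the blow-up of some $\Phi_{z_0}$ at the boundary.

We replace the curvature equation by one inequality at one point. Given $p\in\Omega$, we always choose linear coordinates with $g_{i\bar j}(p)=\delta_{ij}$. The Bergman representative coordinate $T=(w_1,\dots,w_n)$ at $p$ is then
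\begin{equation}\label{rep}
w_j(z)=\frac{\partial}{\partial\bar t_j}\Big|_{t=p}\log\frac{K(z,t)}{K(t,t)},\qquad z\in\Omega\setminus A_p .
\end{equation}
We call a bounded symmetric domain \emph{normalized} if it is circled about $0$ and its Bergman metric at $0$ is the Euclidean one. Every bounded symmetric domain has such a realization, unique up to a unitary map.\begin{theorem}\label{main}
Let $\Omega\subset\mathbb C^n$ be a bounded domain, and let $D\subset \mathbb C^n$ be the ball $\{|w|^2<n+1\}$ or any other normalized bounded symmetric domain. Suppose that for one point $p\in\Omega$ the representative coordinate $T$ at $p$ maps $\Omega\setminus A_p$ into $D$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] the Bergman metric of $\Omega$ is complete;
\item[(ii)] there is $z_0\in\Omega$ such that $\Phi_{z_0}(z)\to\infty$ as $z\to\partial\Omega$;
\item[(iii)] $\Omega$ is hyperconvex;
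\item[(iv)] $T$ is a biholomorphism of $\Omega$ onto $D$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item[(a)] Constant negative holomorphic sectional curvature implies the hypothesis at every point, with $D$ the ball (Proposition \ref{const}). So Theorem \ref{main} contains \cite[Theorem 1.1]{DW}. The hypothesis cannot be weakened to an inclusion in $(1+\varepsilon)D$ (Proposition \ref{sharp}).

\item[(b)] The representative coordinate is biholomorphically invariant up to a unitary map, and it is the identity at the center of $D$. Thus Theorem \ref{main} is a characterization: a Bergman complete bounded domain is symmetric if and only if one of its representative coordinates takes values in a normalized bounded symmetric domain.

\item[(c)] Palmieri \cite{Pa} studied Bergman metrics induced by a holomorphic immersion $F$ into a ball of larger dimension and curvature $-c^2$. If $F(p)=0$, then $T$ is $\sqrt2/|c|$ times an orthogonal projection of $F$. Hence Theorem \ref{main} applies whenever $c^2\ge 2/(n+1)$, even when the target has infinite dimension.
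\end{enumerate}

One-point characterizations by the Carath\'eodory and Kobayashi metrics are classical \cite{St,Vi}; see \cite{DWW} for local results comparing the Bergman and Carath\'eodory metrics. The classical results rest on the contraction property, which the Bergman metric lacks. Our second theorem shows that a trace form of this property survives for symmetric targets.

\begin{theorem}\label{schwarz}
Let $\Omega\subset\mathbb C^n$ be a bounded pseudoconvex domain, and let $D$ be a bounded symmetric domain of dimension $N$ with Bergman metric $g_D$. Then every holomorphic map $f:\Omega\to D$ satisfies
$$
\tr_g f^*g_D\le N .
$$
\end{theorem}

The identity map of $D$ gives equality. The estimate is a counterpart of Yau's Schwarz lemma \cite{Y}, but neither completeness nor a curvature bound is required of $g$. A Schwarz lemma of a different form for Bergman metrics is due to Seo, Yoo and Yum \cite{SYY}. Theorem \ref{schwarz} fails for non-pseudoconvex $\Omega$, and it fails for some bounded homogeneous $D$ (Proposition \ref{sharp}).

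\medskip

Much is known about Lu's theorem without completeness. After \cite[Theorem 1.3]{DW}, Huang and Li \cite{HL} proved that a bounded pseudoconvex domain with constant Bergman holomorphic sectional curvature is a ball less a closed pluripolar set. Ebenfelt, Treuer and Xiao \cite{ETX25} treated arbitrary bounded domains, and Loi and Palmieri \cite{LP} treated locally symmetric Bergman metrics. Local isometries to other models were studied by Yuan \cite{Yu} and in \cite{ETX26}. All these results prescribe the metric on an open set. Our third theorem needs only the hypothesis of Theorem \ref{main}.

\begin{theorem}\label{incomplete}
Let $\Omega$, $D$ and $T$ be as in Theorem \ref{main}. Suppose that $\Omega$ is pseudoconvex, or more generally that $\Omega\setminus\Sigma$ is pseudoconvex for some proper analytic subset $\Sigma$. Then $A_p=\emptyset$, and $T$ is a biholomorphism of $\Omega$ onto $D\setminus E$, where $E$ is relatively closed and pluripolar.
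\end{theorem}

\begin{cor}\label{volume}
A holomorphic map $f$ from a bounded pseudoconvex domain $\Omega$ to a bounded symmetric domain $D$ of the same dimension satisfies $\det f^*g_D\le\det g$. If equality holds at one point, then $f$ is a biholomorphism onto $D$ less a relatively closed pluripolar set.
\end{cor}

We do not know whether Theorem \ref{main} has an analogue for all bounded homogeneous domains.

The proofs use the Bochner--Kodaira identity with the Bergman operator of $D$ as a matrix weight. Twisting this identity by an auxiliary function goes back to Ohsawa and Takegoshi \cite{OT}. The principle that equality in an $L^2$ estimate produces holomorphic vector fields is used by Berndtsson in \cite{Be15}, and Lemma \ref{BL} follows Berndtsson and Lempert \cite{BL}.

\section{The Bergman operator and a Bochner inequality}

Let $D$ be a normalized bounded symmetric domain in $V=\mathbb C^N$. Inner products are linear in the first variable, and $(e_i)$ is an orthonormal basis of $V$. The domain $D$ is the unit ball of a norm $\|\cdot\|_D$. The space $V$ carries the Jordan triple product $L(a,b)v$, which is complex bilinear and symmetric in $a,v$ and antilinear in $b$. We use the following standard facts \cite{Lo,Sa}.

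\begin{enumerate}
\item[(J1)] $L(a,b)^*=L(b,a)$, $\ \tr L(a,b)=\ip ab$, and
$$[L(u,v),L(a,b)]=L(L(u,v)a,b)-L(a,L(v,u)b).$$

\item[(J2)] Each $x\in D$ is a sum $\sum_{l=1}^r\lambda_lc_l$ with $0<\lambda_l<1$ and orthogonal tripotents $c_l$; in particular $L(c_l,c_m)=0$ for $l\ne m$. There is an orthogonal decomposition $V=\bigoplus_{0\le i\le j\le r}V_{ij}$ with $c_l\in V_{ll}$ and $L(c_l,c_l)=\delta_{li}+\delta_{lj}$ on $V_{ij}$. We put $\lambda_0=0$ and $h_i=1-\lambda_i^2$.

\item[(J3)] The Bergman operator $B=B(x,x)$ equals $h_ih_j$ on $V_{ij}$. The quasi-inverse $\xi=\sum\lambda_lh_l^{-1}c_l$ is smooth in $x$. The holomorphic derivatives in a direction $u$ are
$$\partial_uB=-L(u,\xi)B,\qquad \partial_u\xi=B^{-1}u .$$
The Bergman kernel of $D$ is a constant multiple of $1/\det B(x,y)$.

\item[(J4)] On the complex span $\fk$ of the operators $L(a,b)$, the formula $(Z,L(a,b))=\ip{Zb}a$ defines a positive definite Hermitian form. (It is induced by the Killing form.) We write $|Z|_\fk$ for its norm.
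\end{enumerate}

By (J1), the identity $I=\sum L(e_i,e_i)$ lies in $\fk$, and $(Z,I)=\tr Z$. Put
$$
S=B^{1/2},\qquad M=I-\tfrac12L(x,x)\in\fk .
$$
Then $M=(h_i+h_j)/2$ on $V_{ij}$, and
\begin{equation}\label{alg}
S\xi=x,\qquad B\xi=Mx,\qquad SL(a,b)S^{-1}=L(Sa,S^{-1}b).
\end{equation}
The last identity follows from (J1), since $S=\exp\sum\frac12(\log h_l)L(c_l,c_l)$. For $W\in\fk$ we write $\widetilde W=SWS^{-1}\in\fk$.

It is convenient to work with $\partial$ instead of $\db$; the two theories differ by complex conjugation. Let $G\Subset\mathbb C^n$ be a smoothly bounded strictly pseudoconvex open set. Let $\mathcal D(G)$ be the space of $\partial$-closed $V$-valued $L^2$ forms $\alpha=\sum\alpha_jdz_j$ in the domain of the Hilbert space adjoint of $\partial$. This domain does not depend on the choice of a Hermitian fibre metric smooth on $\overline G$. Integrals are taken with respect to Lebesgue measure unless indicated otherwise.

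\begin{lem}\label{bochner}
Let $F$ be a holomorphic map from a neighbourhood of $\overline G$ to $D$, and evaluate $B,S,\xi$ at $F$. For $\alpha\in\mathcal D(G)$ put
$$
\eta=\sum_j\db_j\alpha_j,\quad W=\sum_jL(\alpha_j,\partial_jF),\quad \delta\alpha=B^{-1}\sum_j\db_j(B\alpha_j)=\eta-W\xi .
$$
Then for every positive $t\in C^\infty(\overline G)$,
\begin{multline}\label{BK}
\int_Gt\Big(|\widetilde W|_\fk^2+\sum_{j,l}|S\partial_l\alpha_j|^2\Big)-\int_G\sum_{j,l}(\db_j\partial_lt)\ip{B\alpha_j}{\alpha_l}\\
\le\int_Gt\,|S\delta\alpha|^2+2\re\int_G\sum_j(\db_jt)\ip{S\alpha_j}{S\delta\alpha}.
\end{multline}
\end{lem}

\begin{proof}
Let $u_j=\partial_jF$. By (J3), $B^{-1}\db_jB=-L(\xi,u_j)$, which gives the formula for $\delta\alpha$. For the fibre metric $tB$ the formal adjoint of $\partial_j$ is $-\delta_j$, where $\delta_j=\db_j-L(\xi,u_j)+\db_j\log t$. Again by (J3),
$$
[\delta_j,\partial_l]=L(B^{-1}u_l,u_j)-\db_j\partial_l\log t .
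$$
For a form smooth on $\overline G$ and in the domain of the adjoint, the Morrey--Kohn--H\"ormander identity for this metric reads
$$
\Big\|\sum_j\delta_j\alpha_j\Big\|^2+\|\partial\alpha\|^2=\sum_{j,l}\big([\delta_j,\partial_l]\alpha_j,\alpha_l\big)+\sum_{j,l}\|\partial_l\alpha_j\|^2+(\text{boundary term}).
$$
The boundary term is nonnegative by pseudoconvexity, and we drop it. Such forms are dense in the graph norm \cite[Proposition 2.1.1]{H}, so the resulting inequality holds on $\mathcal D(G)$. By \eqref{alg} and (J4),
$$
\sum_{j,l}\ip{BL(B^{-1}u_l,u_j)\alpha_j}{\alpha_l}=\sum_l\ip{\widetilde WS^{-1}u_l}{S\alpha_l}=|\widetilde W|_\fk^2 .
$$
After expansion, the term $t^{-1}|\sum_j(\db_jt)S\alpha_j|^2$ occurs on both sides. Cancelling it gives \eqref{BK}.
\end{proof}

In the rest of this section $\Omega\setminus\Sigma$ is pseudoconvex, where $\Sigma$ is a proper analytic subset, possibly empty. Locally square integrable holomorphic functions extend across $\Sigma$, and we use this without comment. Fix an increasing exhaustion of $\Omega\setminus\Sigma$ by relatively compact, smoothly bounded, strictly pseudoconvex open sets $G_m$. Functions on $G_m$ are extended by zero.

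\begin{lem}\label{solve}
Let $\psi\in L^2(\Omega,V)$ be orthogonal to the antiholomorphic $L^2$ functions. Let $\psi_m$ be the component of $\psi|_{G_m}$ orthogonal to the antiholomorphic $L^2$ functions on $G_m$. Then $\psi_m\to\psi$ in $L^2(\Omega)$. For every smooth positive definite matrix function $H$ on $\overline{G_m}$ there is $\alpha\in\mathcal D(G_m)$ with $-\sum\db_j(H\alpha_j)=\psi_m$. It satisfies
\begin{equation}\label{parts}
\int_{G_m}\sum_j\ip{H\alpha_j}{\partial_j\zeta}=\int_{G_m}\ip{\psi_m}\zeta,\qquad\zeta\in C^\infty(\overline{G_m},V).
\end{equation}
\end{lem}

\begin{proof}
The functions $a_m=\psi|_{G_m}-\psi_m$ are bounded in $L^2$, and their weak limits are antiholomorphic. Hence $\|a_m\|^2=\int\ip{a_m}\psi\to0$. On $G_m$ the operator $\partial$ has closed range \cite{H}. So its adjoint for the metric $H$ maps $\mathcal D(G_m)$ onto the $H$-orthogonal complement of $\ker\partial$, which contains $H^{-1}\psi_m$.
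\end{proof}

Let $A^2(\Omega)$ be the Bergman space. Put $k=K(\cdot,p)/\sqrt{K(p,p)}$, and let $\mu$ be the probability measure with density $|k|^2$. By \eqref{rep}, $kw_j\in A^2(\Omega)$, $T(p)=0$ and $dT(p)=I$. The reproducing formula and its first derivatives give
\begin{equation}\label{repro}
\int_\Omega u\,\bar k=(u/k)(p),\qquad \int_\Omega u\,\overline{kw_j}=\partial_j(u/k)(p),\qquad u\in A^2(\Omega).
\end{equation}
In particular $k,kw_1,\dots,kw_n$ are orthonormal.

\begin{lem}\label{BL}
Let $f:\Omega\to D$ be holomorphic with $f(p)=0$, and put $\Omega_s=\{\|f\|_D<1-s\}$. There is $C$ such that for $0<s\le1/2$ and $u\in A^2(\Omega_s)$,
$$
\mu(\Omega\setminus\Omega_s)\le Cs,\qquad\Big|\int_{\Omega_s}u\,\overline{kw_j}-\partial_j(u/k)(p)\Big|^2\le Cs\int_{\Omega_s}|u|^2 .
$$
\end{lem}

\begin{proof}
We use Berndtsson's theorem \cite{Be06} in the following form (see \cite{BG} for derivatives). Let $\ell$ be a linear combination of the value and the derivatives at a fixed point. On the fibres of a pseudoconvex domain in $\mathbb C\times\mathbb C^n$ that contain this point, the logarithm of the norm of $\ell$ on the Bergman space is subharmonic in the base variable.

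Apply this to $\{(\tau,z):z\in\Omega\setminus\Sigma,\ \log\|f(z)\|_D<\re\tau\}$ and to one of the functionals $\ell$ in \eqref{repro}. If $p\in\Sigma$, apply it at nearby points and pass to the limit. We find that $\log\|\ell\|_{\Omega_s}$ is a finite convex function of $\log(1-s)$. Hence $\|\ell\|^2_{\Omega_s}\le\|\ell\|^2_\Omega+Cs$ for $s\le1/2$.

Let $v$ and $v_s$ represent $\ell$ on $\Omega$ and on $\Omega_s$. Since $\ell(v)=\|\ell\|^2_\Omega$,
$$
\int_{\Omega_s}|v-v_s|^2+\int_{\Omega\setminus\Omega_s}|v|^2=\|\ell\|^2_{\Omega_s}-\|\ell\|^2_\Omega\le Cs .
$$
The cases $v=k$ and $v=kw_j$ give the two estimates.
\end{proof}

\section{Proof of Theorem \ref{schwarz}}

The next lemma lets us pass from the weight $B$, which has good curvature, to the weight $M$, whose trace is quadratic.

\begin{lem}\label{pointwise}
For $x\in D$, the Hermitian form on $V\oplus\fk$ given by
$$
Q(\eta,W)=2\big|M\eta-\tfrac12Wx\big|^2-|S(\eta-W\xi)|^2+|\widetilde W|_\fk^2
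$$
is positive semidefinite, and $|(W,M)|^2\le\big(N-\frac12|x|^2\big)Q(\eta,W)$.
\end{lem}

\begin{proof}
Write $L_l=L(c_l,c_l)$. By (J2) and (J4),
\begin{equation}\label{orth}
\big(L(y',c_m),L(y,c_l)\big)=\delta_{lm}\ip{L_ly'}y .
\end{equation}
If $L_ly=0$, then $L(y,c_l)=0$ by \eqref{orth}, and so $\ip{Wc_l}y=0$. We may therefore write $Wc_l=L_ly_l$. Then $\widetilde Wc_l=L_l\tilde y_l$ with $\tilde y_l=Sy_l/h_l$. For $Z=\sum L(\tilde y_l,c_l)$, formula \eqref{orth} gives $(\widetilde W,Z)=(Z,Z)$. Hence
\begin{equation}\label{bessel}
|\widetilde W|_\fk^2\ge|Z|_\fk^2=\sum_l\ip{L_l\tilde y_l}{\tilde y_l}.
\end{equation}

Put $a_l=\lambda_ly_l/h_l$ and $a_0=0$. Fix $i\le j$, and let $\eta,a_i,a_j$ stand for the components of these vectors in $V_{ij}$. The components of $M\eta-\frac12Wx$ and $\eta-W\xi$ in $V_{ij}$ are
$$
\tfrac12\big(h_i(\eta-a_i)+h_j(\eta-a_j)\big)\qquad\text{and}\qquad\eta-a_i-a_j .
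$$
As $\lambda_l<1$, the space $V_{ij}$ contributes at least $h_ih_j(|a_i|^2+|a_j|^2)$ to the right side of \eqref{bessel}. These statements include the cases $i=0$ and $i=j$. Since $|u+v|^2\ge4\re\ip uv$, the contribution of $V_{ij}$ to $Q$ is at least
$$
h_ih_j\big(2\re\ip{\eta-a_i}{\eta-a_j}-|\eta-a_i-a_j|^2+|a_i|^2+|a_j|^2\big)=h_ih_j|\eta|^2 .
$$
Thus $Q\ge0$.

For $l\neq m$ we have $\ip{Wc_l}{c_m}=0$, so $\ip{W\xi}{B\xi}=\ip{Wx}x$. By \eqref{alg}, the $Q$-product of $(\eta,W)$ with $(0,I)$ equals
$$
-\ip{M\eta-\tfrac12Wx}x+\ip{\eta-W\xi}{B\xi}+\tr W=\tr W-\tfrac12\ip{Wx}x=(W,M).
$$
In particular $Q(0,I)=N-\frac12|x|^2$. The Cauchy--Schwarz inequality for $Q$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schwarz}]
Fix $p\in\Omega$. We may assume that $D$ is normalized and that $f(p)=0$. By \eqref{repro}, $\psi=\bar kf$ is orthogonal to the antiholomorphic $L^2$ functions. Take $\alpha$ from Lemma \ref{solve} with $H=M(f)$, and use the notation of Lemma \ref{bochner} with $F=f$. Then $-\psi_m=M\eta-\frac12Wf$. So \eqref{BK} with $t=1$ gives
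$$
\int_{G_m}Q(\eta,W)\le2\|\psi_m\|^2 .
$$
On the other hand, \eqref{parts} with $\zeta=\psi$ gives
$$
\|\psi_m\|^2=\int_{G_m}k\sum_j\ip{M\alpha_j}{\partial_jf}=\int_{G_m}k\,(W,M).
$$
Lemma \ref{pointwise} now yields $\|\psi_m\|^2\le\int(2N-|f|^2)\,d\mu$. Letting $m\to\infty$, we get $\int|f|^2d\mu\le N$. Finally, by \eqref{repro} and Bessel's inequality,
\begin{equation}\label{chain}
\tr_gf^*g_D(p)=\sum_{i,j}\Big|\int_\Omega kf_i\,\overline{kw_j}\Big|^2\le\int_\Omega|f|^2d\mu\le N .
\end{equation}
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{incomplete} and Corollary \ref{volume}}

\begin{proof}[Proof of Theorem \ref{incomplete}]
Here $N=n$. The bounded map $T$ extends across $A_p$. By the maximum principle the extension, which we call $f$, takes values in $D$. By \eqref{repro},
\begin{equation}\label{moment}
\int_\Omega|f|^2d\mu=n .
\end{equation}
We say that a property holds \emph{locally over $D$} if it holds on the preimage under $f$ of each compact subset of $D$. The Jacobian determinant $J_f$ is not identically zero, so preimages of null sets are null. Put $h(x)=1-\|x\|_D$, a concave Lipschitz function. Inside integrals, functions on $D$ are evaluated at $f$.

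\medskip

\noindent\emph{Step 1: the Bochner inequality is asymptotically an equality.} Let
$$
\psi=\bar k\,Mf=\bar kf-\tfrac12\sum_i\overline{kf_i}\,L(f,e_i)f .
$$
The map $f$ vanishes at $p$, and each $L(f,e_i)f$ is bounded, holomorphic and vanishes to second order there. By \eqref{repro}, $\int u\psi=0$ for all $u\in A^2(\Omega)$. So Lemma \ref{solve} applies to $\psi$.

Choose $\rho_m<1$ tending to $1$ so slowly that $\|\psi_m-\psi\|/(1-\rho_m^2)\to0$. Let $B_m,S_m,\xi_m$ be the values of $B,S,\xi$ at $\rho_mf$. Take $\alpha^m\in\mathcal D(G_m)$ from Lemma \ref{solve} with $H=B_m$, and define $\eta_m$, $W_m$, $\delta\alpha^m$ as in Lemma \ref{bochner} with $F=\rho_mf$. We have $\|S_m^{-1}\|\le(1-\rho_m^2)^{-1}$ and $|S_m^{-1}Mf|\le|f|$, and $S_m^{-1}Mf\to f$ pointwise. Therefore
\begin{equation}\label{sigma}
\sigma_m:=S_m\delta\alpha^m=-S_m^{-1}\psi_m\longrightarrow-\bar kf\quad\text{in }L^2(\Omega).
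\end{equation}
Apply \eqref{parts} with $\zeta=\bar k\xi_m$. By (J3), \eqref{alg} and \eqref{moment},
$$
\int k\tr W_m=-\rho_m\int k\ip{\sigma_m}f\longrightarrow n .
$$
Hence \eqref{BK} with $t=1$ gives
\begin{equation}\label{equality}
\int_\Omega|\widetilde W_m-\bar kI|_\fk^2+\int_{G_m}\sum_{j,l}|S_m\partial_l\alpha^m_j|^2\le\|\sigma_m\|^2-2\re\int k\tr W_m+n\longrightarrow0 .
\end{equation}
It follows that, in $L^2$ locally over $D$,
\begin{equation}\label{limits}
W_m\to\bar kI,\qquad\eta_m=\delta\alpha^m+W_m\xi_m\to0 .
\end{equation}

\noindent\emph{Step 2: passage to the limit.} Define $X_m:G_m\to\operatorname{End}V$ by $X_mv=\sum_j\ip v{\partial_jf}\alpha^m_j$. Then
\begin{equation}\label{trace}
\tr(X_m^*Z)=\sum_j\ip{Z\partial_jf}{\alpha^m_j},\qquad Z\in\operatorname{End}V .
\end{equation}
For a real function $\tau$ on $V$, define $\nabla\tau$ and $\tau''$ by $\partial_u\tau=\ip u{\nabla\tau}$ and $\partial_u\db_v\tau=\ip{\tau''u}v$. For $t=\tau\circ f$, inequality \eqref{BK} implies
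\begin{equation}\label{twist}
-\int\tr(X_m^*B_mX_m\tau'')\le\int\tau\big(|\sigma_m|^2-|\widetilde W_m|_\fk^2\big)+2\int|S_mX_m\nabla\tau|\,|\sigma_m| .
\end{equation}

First take $\tau=C-|x|^2$ with $C$ large. This shows that $S_mX_m$ is bounded in $L^2(\Omega)$. Along a subsequence, $X_m$ converges weakly in $L^2$, locally over $D$, to some $X$. By \eqref{equality}, $\partial_lX_m\to0$ in $L^2_{\rm loc}(\Omega\setminus\Sigma)$, so $X$ is antiholomorphic. For $Z\in\fk$, formula \eqref{trace} says that $\rho_m\tr(X_m^*Z)=(Z,W_m)$. By \eqref{limits},
\begin{equation}\label{X1}
\tr(X^*Z)=k\tr Z,\qquad Z\in\fk .
\end{equation}

Next let $\varphi:D\to V$ be Lipschitz with compact support, and let $b$ be holomorphic on $\Omega$ and square integrable locally over $D$. Write $\partial\varphi$ for the operator $u\mapsto\partial_u\varphi$. Since $\alpha^m\in\mathcal D(G_m)$, the function $\zeta=\bar b\,\varphi(f)$ satisfies $\int\sum\ip{\partial_j\zeta}{\alpha^m_j}=-\int\ip\zeta{\eta_m}$. By \eqref{limits} and \eqref{trace},
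\begin{equation}\label{X2}
\int_\Omega\bar b\,\tr(X^*\partial\varphi)=0 .
\end{equation}

Finally take $\tau=1-e^{-h/s}$ with $0<s\le1/2$. If $h$ were smooth, its concavity would bound the left side of \eqref{twist} from below by $s^{-2}\int e^{-h/s}|S_mX_m\nabla h|^2$. Absorbing the last term of \eqref{twist}, we would get
$$
\frac1{2s^2}\int e^{-h/s}|S_mX_m\nabla h|^2\le\int(1-e^{-h/s})\big(|\sigma_m|^2-|\widetilde W_m|_\fk^2\big)+2\int e^{-h/s}|\sigma_m|^2 .
$$
This inequality involves only first derivatives of $h$, so it holds for our $h$ by mollification. By \eqref{moment}, \eqref{sigma} and \eqref{equality}, its right side tends to $\int e^{-h/s}(n+|f|^2)\,d\mu$. By Lemma \ref{BL} this is at most $Cs$. Since $h\le h_i$ for all $i$, we have $M\le B/h$. Weak lower semicontinuity then gives
\begin{equation}\label{X3}
\int_{\{s\le h\le2s\}}|M^{1/2}X\nabla h|^2\le Cs^2 .
\end{equation}

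\noindent\emph{Step 3: $X=\bar kI$.} For the ball this is just \eqref{X1}, because then $\fk=\operatorname{End}V$. In general, put
$$
Y=X-\bar kI,\qquad q=\tr(Y^*MY)\ge0 .
$$
By \eqref{X1}, $\tr(Y^*Z)=0$ for $Z\in\fk$. In particular $\tr Y=0$ and $\tr(X^*MY)=q$.

Let $\chi=\chi_\varepsilon(h)$ be $0$ for $h\le\varepsilon^2$, $1$ for $h\ge\varepsilon$, and linear in $\log h$ in between. Summing \eqref{X3} over dyadic values of $s$, we obtain
\begin{equation}\label{energy}
\int_\Omega|M^{1/2}X\nabla\chi|^2\le C/|\log\varepsilon| .
\end{equation}
The entries of $Y$ are antiholomorphic and square integrable locally over $D$. By linearity we may apply \eqref{X2} to $\varphi(x)=\chi^2M(x)Yx$, treating $Y$ as constant in the differentiation. We have
$$
(\partial\varphi)u=\chi^2MYu-\tfrac12\chi^2L(Yx,x)u+2\chi\ip u{\nabla\chi}MYx .
$$
The operator in the middle term lies in $\fk$. So \eqref{X1} and \eqref{X2} give
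\begin{equation}\label{identity}
\int\chi^2q=\frac12\int\chi^2k\ip{Yf}f-2\int\chi\ip{MYf}{X\nabla\chi}.
\end{equation}

To estimate the first term on the right, set $b=Y^*f$. This map is holomorphic, $|b|^2\le Cq/h$ because $M\ge h$, and
$$
\sum_i\partial_i(b_i/k)(p)=\tr Y^*(p)/k(p)=0 .
$$
Let $R(s)=\int_{\Omega_s}k\ip fb$, where $\Omega_s=\{h\circ f>s\}$. Lemma \ref{BL} gives
\begin{equation}\label{R}
|R(s)|^2\le C\int_{\Omega_s}\frac sh\,q\le C\int_{\Omega_s}q .
\end{equation}
The function $(\chi_\varepsilon^2)'$ is a probability density on $[\varepsilon^2,\varepsilon]$. By Fubini's theorem,
\begin{equation}\label{average}
\int\chi^2k\ip{Yf}f=\int(\chi_\varepsilon^2)'(s)R(s)\,ds .
\end{equation}
By \eqref{R} and Jensen's inequality, \eqref{average} is at most $C(\int\chi^2q)^{1/2}$ in absolute value. By \eqref{energy}, the last term of \eqref{identity} is at most $C|\log\varepsilon|^{-1/2}(\int\chi^2q)^{1/2}$ in absolute value.

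The integral $\int\chi^2q$ is finite, so \eqref{identity} bounds it independently of $\varepsilon$. Thus $q\in L^1(\Omega)$. Now $R(s)\to0$ as $s\to0$, by the first inequality in \eqref{R} and dominated convergence. So both terms on the right of \eqref{identity} tend to $0$ with $\varepsilon$. Hence $q=0$ and $Y=0$.

\medskip

\noindent\emph{Step 4: $f$ is injective and omits only a pluripolar set.} Near $p$, let $(v_j)$ be the basis with $\ip{v_j}{\partial_lf}=\delta_{jl}$. Then $\alpha^m_j=X_mv_j$ converges weakly to $\bar kv_j$, and $\eta_m\to0$ gives $\sum\db_j(\bar kv_j)=0$. This says that the holomorphic vector field $k\,(df)^{-1}e$ is divergence free for each $e\in V$. The same is always true of $J_f\,(df)^{-1}e$. Hence $k=aJ_f$ for a constant $a\neq0$, first near $p$ and then on $\Omega$.

Let $u\in A^2(\Omega)$. With $X=\bar kI$, identity \eqref{X2} says that the push-forward under $f$ of the measure $u\bar k$ satisfies the Cauchy--Riemann equations on $D$. By the area formula,
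\begin{equation}\label{push}
x\longmapsto\sum_{f(z)=x}(u/k)(z)\quad\text{agrees a.e. with a holomorphic function on }D.
\end{equation}
For $u=k$ this function is real. So almost every fibre has the same finite number $\nu\ge1$ of points, and $f_*\mu$ is the normalized Lebesgue measure of $D$.

Take $u=\beta k$ with $\beta$ bounded and holomorphic. The value at $0$ of the function in \eqref{push} is its mean over $D$, which is $\nu\int\beta\,d\mu=\nu\beta(p)$. Apply this to $\beta=(z_i-p_i)^l$ for $1\le l\le\nu$. By Newton's identities, all points of the fibre over $x$ tend to $p$ as $x\to0$ outside a null set. Since $f$ is injective near $p$, we get $\nu=1$.

The choices $\beta=z_i$ now give a holomorphic map $\Psi:D\to\mathbb C^n$ with $\Psi\circ f=\mathrm{id}$ almost everywhere, hence everywhere. So $f$ is a biholomorphism onto an open set of full measure in $D$, and $k=aJ_f$ has no zeros. By \eqref{push}, every $L^2$ holomorphic function on the pseudoconvex domain $U=f(\Omega\setminus\Sigma)$ extends to $D$. Therefore the Bergman kernel of $U$ is the restriction of that of $D$.

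By Pflug and Zwonek \cite{PZ}, if the Bergman kernel of a bounded pseudoconvex domain stays bounded near a boundary point, then the complement of the domain is pluripolar near that point. So $D\setminus U$ is pluripolar, and so is its subset $E=D\setminus f(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The domain $D$ is homogeneous and convex, and its diastasis relative to $0$ is $-\log\det B$. Hence (iv) implies (i), (ii) and (iii).

Conversely, (iii) implies that $\Omega$ is pseudoconvex, and so does (i) by Bremermann's theorem \cite{JP}. Under (ii), $\Phi_{z_0}$ is a plurisubharmonic exhaustion of $\Omega\setminus A_{z_0}$. In each case Theorem \ref{incomplete} identifies $\Omega$ with $D\setminus E$, whose Bergman kernel is that of $D$.

Suppose that $E\ne\emptyset$. The metric and every diastasis extend smoothly across $E$, so (i) and (ii) fail. A negative plurisubharmonic exhaustion would extend across $E$ and attain its maximum there, so (iii) fails too.
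\end{proof}

\begin{proof}[Proof of Corollary \ref{volume}]
The inequality follows from Theorem \ref{schwarz} and the inequality of arithmetic and geometric means. Suppose that equality holds at $p$. We may assume that $D$ is normalized and that $f(p)=0$. Then $df(p)$ is unitary and \eqref{chain} is an equality. Hence each $kf_i$ lies in the span of the $kw_j$, that is, $f=df(p)\circ T$. Now apply Theorem \ref{incomplete} to the normalized domain $df(p)^{-1}D$.
\end{proof}

\section{Results on constant curvature and sharpness}

We first justify Remark (a). The value of the curvature is known from \cite{HL,ETX25}. We include a short moment argument, of the kind used in \cite{ETX25}, so that our deduction does not depend on those uniformization theorems.

\begin{pro}\label{const}
If the Bergman metric of a bounded domain $\Omega$ has constant holomorphic sectional curvature $-c^2<0$, then $|T|^2<2/c^2\le n+1$ for every $p\in\Omega$.
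\end{pro}

\begin{proof}
Let $s=2/c^2$. By \cite[Theorem 1.2]{DW} and polarization, $k$ has no zeros, $|T|^2<s$, and
$$
K(z,z')=k(z)\overline{k(z')}\big(1-\ip{T(z)}{T(z')}/s\big)^{-s}.
$$
Expand the last factor as $\sum c_\gamma T(z)^\gamma\overline{T(z')^\gamma}$. Since $T$ is a coordinate system near $p$, the functions $\sqrt{c_\gamma}\,kT^\gamma$ form an orthonormal basis of $A^2(\Omega)$. In particular $T$ is injective.

If $s>n+1$, then $T_*\mu$ has the same moments as the probability density $C(1-|w|^2/s)^{s-n-1}$ on $\{|w|^2<s\}$, and so it has this density. But near $0$ the density of $T_*\mu$ is $|k/J_T|^2\circ T^{-1}$, whose logarithm is pluriharmonic. This is a contradiction.
\end{proof}

When the conclusion of Theorem \ref{incomplete} holds for such a domain, $T(\Omega)$ is dense in the ball of radius $\sqrt{n+1}$. Hence $n=2/c^2-1$, as in \cite{DW}.

\begin{pro}\label{sharp}
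\begin{enumerate}
\item[1)] Let $n\ge2$, $\varepsilon>0$, and let $D\subset\mathbb C^n$ be a normalized bounded symmetric domain. There is a bounded domain with a representative coordinate mapping into $(1+\varepsilon)D$ that satisfies (i) and (ii) but not (iii).
\item[2)] Theorems \ref{schwarz} and \ref{incomplete} fail without the pseudoconvexity assumptions.
\item[3)] Theorem \ref{schwarz} fails for a bounded homogeneous domain $D$ of dimension $5$.
\end{enumerate}
\end{pro}

\begin{proof}
1) Let $m(z)=\max\big(|z|,\,C\prod_{j\ge1}|z_1-z_2/j|^{2^{-j}}\big)$. This function is absolutely homogeneous, comparable to $|z|$, and has plurisubharmonic logarithm. For large $C$ it is discontinuous at $(0,1,0,\dots,0)$. For $0<\theta<1$, the domain $\Omega=\{\|z\|_D^{1-\theta}m(z)^\theta<1\}$ is bounded, balanced and pseudoconvex. Such a domain is Bergman complete, and $K(z,z)\to\infty$ at its boundary \cite{JPZ}. As $K(\cdot,0)$ is constant, (i) and (ii) hold. A hyperconvex balanced domain has a continuous Minkowski function \cite{JP}, so (iii) fails. As $\theta\to0$, the domain $\Omega$ lies between dilates of $D$ with ratios tending to $1$. Its representative coordinate at $0$ is linear and can be taken to tend to the identity.

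2) Let $\Omega=\{1/2<|z|<1\}\subset\mathbb C^n$ with $n\ge2$. Its kernel is
$$
K(z,t)=\sum_{l\ge0}\frac{(l+n)!}{\pi^n\,l!}\,\frac{\ip zt^l}{1-4^{-(l+n)}} .
$$
This kernel extends to the unit ball, and the metric it defines at $0$ is $\kappa I$ with $\kappa<n+1$. Now let $\Omega'$ be the union of $\Omega$ with $\{|z|<1,\ \min_i|z_i|<\theta\}$. It is a Reinhardt domain containing $0$ and invariant under permutations of the coordinates. So its Bergman metric at $0$ is $\kappa'I$, and $\kappa'\to\kappa$ as $\theta\to0$. For small $\theta$, the representative coordinate $\sqrt{\kappa'}z$ maps $\Omega'$ into a ball of radius less than $\sqrt{n+1}$. Also, the inclusion of $\Omega'$ in the unit ball has trace $n(n+1)/\kappa'>n$ at $0$.

3) Let $\mathcal C$ be the cone of positive definite real symmetric $3\times3$ matrices $y$ with $y_{12}=0$. The lower triangular matrices $a$ with $a_{21}=0$ and positive diagonal act transitively on $\mathcal C$ by $y\mapsto aya^{\mathsf T}$, with determinant $a_{11}^3a_{22}^3a_{33}^4$. The tube $D$ over $\mathcal C$ is biholomorphic to a bounded homogeneous domain. By the transformation rule, its kernel on the diagonal is a constant multiple of $y_{11}y_{22}/(\det y)^4$. Thus for a real direction $v$,
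$$
4g_D(iI;v)=4\tr v^2-v_{11}^2-v_{22}^2 .
$$
Let $\Omega$ be the product of five upper half-planes, a realization of the polydisc. At $p=(i,\dots,i)$ we have $4g=2I$. Let $P$ be the orthogonal projection onto the line through $(1,0,1)$. Then $f(z)=z_1P+z_2(I-P)$ maps $\Omega$ into $D$, and
$$
\tr_gf^*g_D(p)=\frac12\Big(\frac{15}4+\frac{27}4\Big)=\frac{21}4>5 .\qedhere
$$
\end{proof}

\end{document}
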